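\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\KK}{\mathbb K}
\renewcommand{\O}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title{Brill--Noether existence for enriched curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
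A linear series on the generic fiber of a smoothing of a stable curve is usually defined only after a base change. We prove that, for a fixed rank and number of nodes and in large genus, the Brill--Noether existence theorem holds without base change for a general smoothing of a general stable curve. The dual graph, the genera of the components and the lengths of the edges are arbitrary. In particular, in this range a general enriched curve carries a limit of a $g^r_d$ whenever the Brill--Noether number is nonnegative. We also show that a lower bound on the genus is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the existence of limit linear series on enriched curves. Eisenbud and Harris \cite{EH} built their theory on curves of compact type. On other nodal curves, the twists relating the various limits of a line bundle depend on the smoothing. Main\`o \cite{maino} recorded this dependence in the notion of enriched structure: it is the collection of sheaves $\O_{\X}(Y_i)|_Y$, where $\X$ is a regular smoothing of $Y$ and the $Y_i$ are the components of $Y$. Abreu and Pacini \cite{AP} described the natural compactification of Main\`o's space by tropical and toric methods, and Biesel and Holmes \cite{BH} constructed a modular compactification.

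These spaces were introduced to serve as bases for limit linear series, so one would like to know that they carry any. Set $\rho(g,r,d):=g-(r+1)(g-d+r)$. If $\rho\geq0$, the geometric generic fiber of $\X$ has a $g^r_d$. However, defining this series may require a base change, and after a base change the smoothing is no longer regular. This leads to the following problems.
\begin{enumerate}
\item Does a general enriched curve with a given dual graph carry the limit of a $g^r_d$ along a regular smoothing whenever $\rho\geq0$?
\item What happens for the smoothings associated to an arbitrary tropical curve with integer lengths?
\end{enumerate}

The same questions arise in tropical geometry. For curves with rational components, the existence of a $g^r_d$ over the base field would complete Caporaso's approach \cite{Cap} to Baker's existence conjecture for finite graphs \cite{Baker}; see \cite{BJ} and \cite{CM}. For an arbitrary dual graph, the best exact statement that we know in the literature is due to Christ and Ma \cite{CM}, who bound the degree of the base change by $g!\prod_{i=0}^r i!/(g-d+r+i)!$. Smoothing theorems in every rank are known for special graphs, such as curves of pseudocompact type \cite{O} and chains of loops \cite{CJP}. For pencils, the limits are described by tropical morphisms to trees, which are counted with determinantal multiplicities in \cite{DV} and \cite{V}.

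Our main result, proved in Section \ref{sec:existence}, answers both problems with finitely many exceptions for each rank and number of nodes. The \emph{direction} of a smoothing is its special fiber together with the leading coefficients of the smoothing parameters of the nodes, see Definition \ref{def:direction}.

\begin{Thm}\label{thm:A}
For all $r,\delta\geq1$ there is an integer $g_0(r,\delta)$ with the following property. Let $(\Gamma,w,l)$ be a stable tropical curve of genus $g\geq g_0(r,\delta)$, with $\delta$ edges and integer lengths, and assume $\rho(g,r,d)\geq0$. Then every smoothing of type $(\Gamma,w,l)$ over $\C[[t]]$ with general direction has, on its generic fiber, a line bundle of degree $d$ with $h^0\geq r+1$ defined over $\C((t))$.
\end{Thm}

There is no loss in the Brill--Noether number, and $g_0$ does not depend on the lengths. No assumption is made on the individual weights, so the curve can contain any configuration of rational components. Taking all lengths equal to one and using semicontinuity, we get the following.

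\begin{Cor}\label{cor:A}
Let $(Y,L_1,\ldots,L_\gamma)$ be a general enriched curve with any given weighted dual graph having $\delta$ edges and genus $g\geq g_0(r,\delta)$. If $\rho(g,r,d)\geq0$, then some line bundle $L$ on $Y$ is the limit of a $g^r_d$ along a regular smoothing inducing $L_1,\ldots,L_\gamma$. In particular $h^0(L\otimes\bigotimes L_i^{n_i})\geq r+1$ for all integers $n_i$.
\end{Cor}

Our second result, contained in Theorem \ref{thm:circular}, shows that exceptions do occur.

\begin{Thm}\label{thm:B}
No regular smoothing of a general circular curve with three elliptic components has a $g^1_3$ over $\C((t))$. No regular smoothing of a general circular curve with seven elliptic components has a $g^1_5$ over $\C((t))$.
\end{Thm}

In both cases $\rho=0$. Christ and Ma found a special curve of genus $4$ for which some smoothings have no rational $g^1_3$. Here the curve is general and every regular smoothing fails. The obstruction is a triangle of odd perimeter in a tree, as in the examples with $\rho<0$ of \cite{DSW}.

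Let us outline the proof of Theorem \ref{thm:A}. We replace the components of large genus by rational curves. The resulting smoothing has bounded genus, so its nonspecial linear series can be written down over $\C((t))$ by linear algebra. The key step is to choose a family of them in which \emph{every modulus can be read from the limits on the replaced components}. We then restore the genus of these components by attaching rational normal curves, each of which uses up at most one modulus. The technique of attaching such curves goes back to Sernesi \cite{S}, see also \cite{LV}. Since no modulus is hidden in the rest of the curve, the process can continue until $\rho=0$.

Section \ref{sec:prelim} collects the tools we need on smoothings, tropical curves and patching. In Section \ref{sec:model} we construct the family of series just described. In Section \ref{sec:genus} we raise the genus of the special fiber, and in Section \ref{sec:existence} we lift the result and prove Theorem \ref{thm:A}. Section \ref{sec:circular} deals with circular curves. In Section \ref{sec:final} we explain what remains open.

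\section{Preliminaries}\label{sec:prelim}

Throughout, $R:=\C[[t]]$ and $K:=\C((t))$. Let $k\subset\C$ be a countable algebraically closed field. A complex point of an irreducible variety or stack over $k$ is \emph{generic over $k$} if it lies on no proper closed subset defined over $k$.

\subsection{Smoothings and their directions}
Let $Y$ be a nodal curve with weighted dual graph $(\Gamma,w)$. We denote by $Y_v$ the normalization of the component attached to a vertex $v$; it has genus $w(v)$. The half-edges at $v$ form a set of points $\Delta_v\subset Y_v$, and we put $Y_v^\circ:=Y_v\setminus\Delta_v$. Let $l\colon E(\Gamma)\to\mathbb Z_{>0}$ be a length function.

\begin{Def}\label{def:direction}
A \emph{smoothing of type $(\Gamma,w,l)$} is a flat projective curve $\X$ over $R$, with special fiber such a curve $Y$, whose completed local ring at each node $e=\{x,x'\}$ is
\[
\O_e:=R[[z_x,z_{x'}]]/(z_xz_{x'}-t^{l(e)}).
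\]
The tensor $\lambda_e:=\partial_{z_x}\otimes\partial_{z_{x'}}$ of tangent vectors to the two branches does not depend on the coordinates. The \emph{direction} of $\X$ is the pair $(Y,(\lambda_e))$. We say that $\X$ \emph{has a $g^r_d$} if its generic fiber has a line bundle over $K$ of degree $d$ with $h^0\geq r+1$.
\end{Def}

For $(\Gamma,w)$ stable, the directions form a torus bundle $\mathcal D$ over $\prod_v\M_{w(v),\Delta_v}$, which is irreducible and defined over $\Qbar$. A property holds for \emph{general direction} if it holds for all smoothings with direction in some dense open subset of $\mathcal D$. When $l=1$, the direction determines the enriched structure, and all enriched structures arise in this way \cite{maino}.

\begin{Lem}\label{lem:one}
Let $(\Gamma,w)$ be stable. Assume that one smoothing of type $(\Gamma,w,l)$, with direction generic over $\Qbar$, has a $g^r_d$. Then every smoothing of this type with general direction has a $g^r_d$.
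\end{Lem}

\begin{proof}
Choose an \'etale neighborhood $S$ of $[Y]$ in $\overline{\M}_g$, defined over $\Qbar$, on which the nodes have smoothing parameters $t_e$. Let $B\subset S\times\mathbb G_m^{E(\Gamma)}\times\mathbb A^1$ be given by the equations $t_e=c_et^{l(e)}$. Then $B$ is smooth over $\mathbb A^1$, and its fiber $B_0$ over $t=0$ is \'etale over $\mathcal D$. A smoothing whose direction is the image of $b\in B_0$ is induced by an $\mathbb A^1$-morphism $\Spec R\to B$ through $b$.

The given smoothing yields an inclusion of discrete valuation rings $\O_{B,\eta}\subset R$, where $\eta$ is a generic point of $B_0$. Its ramification index is one and the residue characteristic is zero. By N\'eron desingularization \cite[Section 4]{Artin}, $R$ is a filtered colimit of smooth $\O_{B,\eta}$-algebras. So the line bundle, with $r+1$ fiberwise independent sections, is defined over $A[1/t]$ for one of these algebras $A$. Spreading out, we get a smooth morphism $B'\to B$ whose image contains $\eta$, and a family of $g^r_d$'s over $B'\setminus\{t=0\}$. By Hensel's lemma, every morphism $\Spec R\to B$ centered in this open image lifts to $B'$.
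\end{proof}

\subsection{Tropical curves}
We regard $(\Gamma,l)$ as a metric graph with $\delta$ edges. For a piecewise linear function $F$, let $\Lap F$ be the real divisor whose coefficient at a point is the sum of the outgoing slopes of $F$ there.

\begin{Lem}\label{lem:lap}
Let $F$ be a piecewise linear function on $(\Gamma,l)$.
\begin{enumerate}[label=(\roman*)]
\item The slopes of $F$ are at most the degree of the positive part of $\Lap F$.
\item If $\Lap F\leq0$ outside a nonempty set $I$ of vertices, then $F$ attains its minimum on $I$.
\item If $\Lap F\leq0$ outside a vertex $v$, and $\Lap F\leq-1$ at a vertex $v'$, then $F(v')-F(v)\geq\dist(v,v')/(2\delta)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The degree of $\Lap F$ on a general sublevel set is the sum of the slopes leaving that set. This gives (i) and (ii). For (iii), let $\Lap G=v-v'$. By (ii) applied to $F-G$, we have $F(v')-F(v)\geq G(v')-G(v)$, and the right hand side is the effective resistance between $v$ and $v'$. Put $D:=\dist(v,v')$. The function $\min(\dist(v,\cdot),D)$ has energy at most $2\delta D$, so this resistance is at least $D^2/(2\delta D)$.
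\end{proof}

Let $X$ be the generic fiber of a smoothing of type $(\Gamma,w,l)$, and let $\eta$ be a nonzero rational section of $\omega_X^{\otimes j}$. Its valuation is a piecewise linear function $F_\eta$ on $(\Gamma,l)$, and $F_\eta(v)$ is the order of $\eta$ along $Y_v$. Let $\bar\eta_v$ be the restriction of $t^{-F_\eta(v)}\eta$ to $Y_v$, seen as a rational $j$-differential. The slope formula \cite[Section 2]{KRZ} says that $F_\eta$ has slope $\ord_x\bar\eta_v+j$ along the half-edge $x\in\Delta_v$, and that
\begin{equation}\label{eq:slope}
\Lap F_\eta=jK_\Gamma-\operatorname{trop}(\operatorname{div}\eta),\qquad K_\Gamma:=\sum_v(2w(v)-2+|\Delta_v|)\,v.
\end{equation}
Here $\operatorname{trop}$ is the retraction to the graph.

\subsection{Patching}\label{sec:patching}
Assume $\delta\geq1$, so that each $Y_v^\circ$ is affine. Choose a formal coordinate $z_x$ at each half-edge, and put $\KK_x:=\C((z_x))[[t]]$. The ring $\O_e$ maps to $\KK_x$ by $z_{x'}\mapsto t^{l(e)}/z_x$. The ring $\O(Y_v^\circ)[[t]]$ maps to $\KK_x$ by Laurent expansion, followed by any chosen substitution $\theta_x$ with $\theta_x(z_x)\in z_x+t\KK_x$. Taking differences we get a complex
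\begin{equation}\label{eq:cech}
\prod_v\O(Y_v^\circ)[[t]]\times\prod_e\O_e\longrightarrow\prod_x\KK_x.
\end{equation}
Modulo $t$, its sheaf version is a flasque resolution of $\O_Y$. Hence modulo $t^n$ it resolves a flat deformation of $\O_Y$. By Grothendieck's existence theorem we obtain a smoothing $\X$ of type $(\Gamma,w,l)$, with $\lambda_e=\partial_{z_x}\otimes\partial_{z_{x'}}$ for any choice of the $\theta_x$. In the same way, line bundles on the $Y_v^\circ\times\Spf R$, trivialized over the $\KK_x$, give a line bundle on $\X$, whose cohomology is computed by the analogue of \eqref{eq:cech}. We refer to \cite{HS} for more on formal patching.

\section{Linear series on a model curve}\label{sec:model}

Fix $r\geq1$, a type $(\Gamma,w,l)$ with $\delta\geq1$ edges, a nonempty set $I$ of vertices, and a vertex $o\in I$. Put
\[
m:=|I|,\qquad h:=b_1(\Gamma)+\sum_{v\notin I}w(v),\qquad \Delta:=\bigcup_{v\in I}\Delta_v.
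\]
We call a quantity \emph{bounded}, or $O(1)$, if it is bounded in terms of $r$, $\delta$ and $h$ only. For a divisor on the graph, this refers to the sum of the absolute values of its coefficients.

For each $v\notin I$ choose a curve $Y_v$ of genus $w(v)$, with points $\Delta_v$ and coordinates $z_x$. We choose these pointed curves and the vectors $\partial_{z_x}$ jointly generic over $\Qbar$. For each $v\in I$ take a projective line $\PP_v$ with affine coordinate $y$, with points $\Delta_v\ni\infty$ and coordinates $z_x$. Patching these curves with $\theta_x=\mathrm{id}$ gives the \emph{model curve} $\X'$. Its generic fiber $X'$ has genus $h$. We let $k_0\subset\C$ be a countable field over which all these data are defined. A point of $\PP_v^\circ$ gives a constant section of $\X'$, denoted by the same letter.

\subsection{The rest of the curve}
Delete from \eqref{eq:cech} the factors with $v\in I$ and those with $x\in\Delta$, and call the resulting complex $\partial\colon C^0\to C^1$. Let $\W\subset\prod_{x\in\Delta}\KK_x$ be the ring of expansions of the elements of $\ker\partial$. Let $\overline\W\subset\prod_{x\in\Delta}\C[[z_x]]$ be its image modulo $t$. These rings do not depend on the curves placed at the vertices of $I$.

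\begin{Lem}\label{lem:conductor}
The ring $\overline\W$ contains $\prod_{x\in\Delta}z_x^{2(h+m)}\C[[z_x]]$.
\end{Lem}

\begin{proof}
Let $A$ be an effective divisor of constant sections, of large degree on each $\PP_v^\circ$. The finite torsion module $H^1(\X',\O(A))$ surjects onto the cokernel of $\partial$. So $t^cC^1\subset\partial C^0$ for some $c$.

Let $x\in\Delta$ and $f\in z_x^{c+1}\C[[z_x]]$, and regard $f$ as an element of $\O_e\subset C^0$. Its expansion on the other branch is divisible by $t^{c+1}$. Hence $\partial f=\partial(tb)$ for some $b\in C^0$. The element $f-tb$ reduces to $f$ at $x$ and to zero at the other points of $\Delta$. Thus $\overline\W\supset\prod z_x^{c+1}\C[[z_x]]$.

By \eqref{eq:slope} and Lemma \ref{lem:lap}(ii), a section of $\O(A)$ on $\X'$ that vanishes on all the $\PP_v$ is divisible by $t$. So $H^0(\X',\O(A))/t$, of dimension $\deg A+1-h$, embeds in $\bigoplus_{v\in I}H^0(\PP_v,\O(A))$, of dimension $\deg A+m$. After enlarging $A$, the latter space surjects onto $\prod\C[[z_x]]/z_x^{c+1}$. Therefore $\overline\W$ has colength at most $h+m-1$. The colength of the conductor is at most twice this number \cite[IV.11]{Serre}, which proves the lemma.
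\end{proof}

\subsection{A flag of linear series}
Let $S$ and $N$ be positive integers, to be chosen later, and let $e_v\in\{0,\ldots,r\}$ for $v\in I\setminus\{o\}$. For these vertices set
\[
n_{i,v}:=N+iS\quad(0\leq i<r),\qquad n_{r,v}:=N+rS+e_v.
\]
Set $n_{0,o}:=N$, and define the other $n_{i,o}$ by
\begin{equation}\label{eq:sum}
\sum_{v\in I}n_{i,v}=mN-h-i\qquad(1\leq i\leq r).
\end{equation}
We take $N\geq2h$ so large that all these numbers are positive. With $n_v:=\sum_i n_{i,v}$, we have
\begin{equation}\label{eq:total}
\sum_{v\in I}n_v=\rho(h,r,mN)+\tbinom{r+1}2.
\end{equation}

On each $\PP_v^\circ$ choose points $p_{v,0},\ldots,p_{v,r}$ and sets $A_{i,v}$ of $n_{i,v}$ points. We require the coordinates of all these points to be algebraically independent over $k_0$. Let $k$ be the algebraic closure of the field generated by $k_0$ and the $p_{v,j}$. Let $u$ be the tuple of coordinates of the points of all the $A_{i,v}$. Thus $u$ is generic over $k$.

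Put $A:=\sum_vA_{0,v}$ and $H:=H^0(X',\O(A))$, so that $\dim H=mN+1-h$. We construct subspaces $V_0\subset\cdots\subset V_r\subset H$, with $\dim V_i=i+1$, and functions $\phi_{i,v}\in V_i$ with the following properties:
\begin{itemize}
\item $\phi_{i,v}$ has order zero along $\PP_v$, and $\phi_{i,v}(p_{v,i})=1$;
\item for $i\geq1$, it vanishes on $A_{i,v}$ and at $p_{v,0},\ldots,p_{v,i-1}$.
\end{itemize}

Start with $V_0=K$ and $\phi_{0,v}=1$. Given $V_{i-1}$ and $\phi\in H$, let $\pi_v\phi$ be the unique element of $V_{i-1}$ that agrees with $\phi$ at $p_{v,0},\ldots,p_{v,i-1}$. Define
\[
V_i:=\{\phi\in H\mid \phi-\pi_v\phi\text{ vanishes on }A_{i,v}\text{ for every }v\in I\}.
\]
Let us impose these conditions one at a time. If $\phi\notin V_{i-1}$ is defined in terms of the earlier points, then $\phi-\pi_v\phi$ is nonzero, so it does not vanish at a new generic point. Hence the conditions are independent on $H/V_{i-1}$, and \eqref{eq:sum} gives $\dim V_i/V_{i-1}=1$. Take $\phi\in V_i\setminus V_{i-1}$, and let $\phi_{i,v}$ be $\phi-\pi_v\phi$ divided by its value at $p_{v,i}$. This point has not been used yet, so $\phi_{i,v}$ has order zero along $\PP_v$.

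The whole construction is defined over $k(u)((t))$. The restrictions $\bar\phi_{0,v},\ldots,\bar\phi_{r,v}$ to $\PP_v$ are linearly independent, because their values at the $p_{v,j}$ form a triangular matrix. They give a nondegenerate map
\[
\varphi_v:=(1:\bar\phi_{1,v}:\cdots:\bar\phi_{r,v})\colon\PP_v\to\PP^r.
\]
Let $q_v(y)$ be the monic polynomial with roots $A_{0,v}$. The functions $f_{i,v}:=q_v\bar\phi_{i,v}$ are regular on $\PP_v^\circ$. Let $E_{i,v}$ be the span of $f_{0,v},\ldots,f_{i,v}$. Let $k_v\subset k(u)$ be the field of definition over $k$ of the subspace $E_{r,v}$.

The last part of the next proposition says that all the moduli of $V_r$ are visible on the lines $\PP_v$; compare with \eqref{eq:total}.

\begin{Prop}\label{prop:visible}
There are bounded integers $S$, $P$ and $N_0$ such that the following hold for all $N\geq N_0$ and all choices of the $e_v$.
\begin{enumerate}[label=(\roman*)]
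\item Every nonzero linear combination of $\bar\phi_{0,v},\ldots,\bar\phi_{r,v}$ has order between $-P$ and $P$ at each $x\in\Delta_v$.
\item The function $\bar\phi_{1,v}$ has a pole at every point of $A_{0,v}$. If $r\geq2$, the image of $\varphi_v$ is not a rational normal curve.
\item For $I'\subset I$, the compositum of the fields $k_v$ with $v\in I'$ has transcendence degree over $k$ at least $\sum_{v\in I'}n_v$ if $o\notin I'$, and at least $\sum_{v\in I'}n_v-\binom{r+1}2$ if $o\in I'$.
\end{enumerate}
\end{Prop}

\begin{proof}
We first locate almost all the ramification points of $V_i$. The flag $E_{0,v}\subset\cdots\subset E_{i,v}$ determines each $f_{j,v}$ with $j\leq i$ up to a scalar, by its vanishing at $p_{v,0},\ldots,p_{v,j-1}$. The points of $A_{j,v}$ are zeros of $f_{j,v}$. So they are algebraic over the field of definition of the flag. The flags in $E_{i,v}$ form a variety of dimension $\binom{i+1}2$. Hence the field of definition of $E_{i,v}$ has transcendence degree at least
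\[
\nu_{i,v}:=n_{0,v}+\cdots+n_{i,v}-\tbinom{i+1}2.
\]
The Wronski map on a Grassmannian of polynomials is finite \cite[Theorem 2.3]{EH83}. Therefore the Wronskian $W_{i,v}$ of $E_{i,v}$ has at least $\nu_{i,v}$ \emph{distinct} zeros on $\PP_v^\circ$.

Let $Z_i$ be the ramification divisor of $(\O(A),V_i)$. It has degree $(i+1)mN+i(i+1)(h-1)$, and it specializes on $\PP_v^\circ$ to the divisor of $W_{i,v}$. By \eqref{eq:sum},
\[
\deg Z_i-\sum_{v\in I}\nu_{i,v}=i(i+2)h+(m-1)\tbinom{i+1}2.
\]
This is bounded, independently of $N$ and $S$. We conclude that $W_{i,v}$ has a bounded number of multiple zeros on $\PP_v^\circ$, and that
\begin{equation}\label{eq:ram}
\operatorname{trop}(Z_i)=\sum_{v\in I}\nu_{i,v}\,v+O(1).
\end{equation}

Now we pass to the graph. Let $\eta_i$ be the Wronskian of a basis of $V_i$, seen as a rational $\binom{i+1}2$-differential. Its divisor is $Z_i-(i+1)A$. Choose a function $G$ with $\Lap G=\sum_{v\in I}(o-v)$, and let $\sigma_x$ be its slope along the half-edge $x$. By \eqref{eq:slope} and \eqref{eq:ram},
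\[
\Lap F_{\eta_i}=\tbinom{i+1}2S\,\Lap G+O(1).
\]

Fix $x\in\Delta_v$. The span of $\bar\phi_{0,v},\ldots,\bar\phi_{i,v}$ has $i+1$ distinct orders at $x$. Let $\alpha_{i,x}$ be the one that does not occur for $i-1$, so $\alpha_{0,x}=0$. In characteristic zero, the slope of $F_{\eta_i}$ along $x$ is $\alpha_{0,x}+\cdots+\alpha_{i,x}$. By Lemma \ref{lem:lap}(i) there is a bounded $c$, independent of $N$ and $S$, such that
\[
|\alpha_{i,x}-iS\sigma_x|\leq c\qquad(0\leq i\leq r).
\]
Fix a bounded $S>4\delta c$. Since $|\sigma_x|\leq m$, part (i) follows.

Let $v\neq o$. The slopes $\sigma_x$ at $v$ add up to $-1$, so one of them is at most $-1/(2\delta)$. At this $x$ we get $\alpha_{0,x}>\alpha_{1,x}>\cdots>\alpha_{r,x}$. So $E_{0,v}\subset\cdots\subset E_{r,v}$ is the filtration of $E_{r,v}$ by the order at $x$, and it is defined over $k_v$. Hence all $n_v$ points of the sets $A_{i,v}$ are algebraic over $k_v$. For $v=o$, the flag is defined over an extension of $k_o$ of transcendence degree at most $\binom{r+1}2$. This proves (iii).

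Finally we prove (ii). The construction is symmetric in the points of $A_{0,v}$. So if $\bar\phi_{1,v}$ were regular at one of them, it would be regular at all of them, and $W_{1,v}=q_v^2\bar\phi_{1,v}'$ would have $N$ multiple zeros. This is impossible for large $N$. If the image of $\varphi_v$ were a rational normal curve, then $W_{r,v}$ would be a unit of $\PP_v^\circ$ times a $\binom{r+1}2$-th power. For $r\geq2$ all its zeros would be multiple, which is again impossible for large $N$.
\end{proof}

\subsection{Finite determinacy}
Put $\Phi_v:=(\phi_{1,v},\ldots,\phi_{r,v})$. Together with $1$, each $\Phi_v$ is a basis of $V_r$. So $\Phi_{v'}=\gamma_{v'v}(\Phi_v)$ for an affine transformation $\gamma_{v'v}$ over $K$, whose linear part we call $g_{v'v}$. We say that a collection $(\psi_x)\in\prod_{x\in\Delta}\KK_x^r$ \emph{extends} if
\[
(\gamma_{ov}(\psi_x))_{v\in I,\,x\in\Delta_v}\in\W[1/t]^r.
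\]
The collection $\Phi$ formed by the expansions of $\Phi_v$ at the points of $\Delta_v$ extends.

\begin{Prop}\label{prop:jets}
There is a bounded integer $M$, independent of $N\geq N_0$, with the following property. Every $f\in\prod_{x\in\Delta}z_x^M\C[[z_x]]^r$ has a lift $\beta(f)\in\prod\KK_x^r$, such that $\Phi+\sum_{n\geq0}t^n\beta(f_n)$ extends for every sequence $(f_n)$.
\end{Prop}

\begin{proof}
Let $\phi\in V_r$ be nonzero. Then $\Lap F_\phi\leq0$ outside $I$. By Proposition \ref{prop:visible}(i) and Lemma \ref{lem:lap}(i), the slopes of $F_\phi$ are at most $2\delta P$. The basis $1,\Phi_v$ has independent reductions on $\PP_v$, so $F_\phi(v)$ is the least valuation of the coordinates of $\phi$ in this basis. Taking $\phi=\phi_{i,v'}$, we see that the entries of $g_{v'v}$ have valuation at least $-2\delta P\dist(v,v')$.

Fix $v\in I$. By Riemann--Roch there is a nonzero function $\varpi_v$ on $X'$, with poles bounded by $h+m$ points of $\PP_v^\circ$, that vanishes at a point of $\PP_{v'}^\circ$ for every other $v'\in I$. Normalize it to have order zero along $\PP_v$. By Lemma \ref{lem:lap}, its expansion lies in $\W$, and its order along $\PP_{v'}$ is at least $\dist(v,v')/(2\delta)$. Its restriction $\bar\varpi_v$ to $\PP_v$ vanishes to order at most $h+m$ at each point.

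Put $j:=4\delta^2P$ and $M:=(j+2)(h+m)$. By additivity we may assume that $f$ is supported on one $\Delta_v$. By Lemma \ref{lem:conductor} there is $b\in\W^r$ reducing to $f/\bar\varpi_v^j$ on $\Delta_v$ and to zero elsewhere. Define
\[
\beta(f)_x:=g_{v'v}\,(\varpi_v^jb)_x\qquad(x\in\Delta_{v'}).
\]
The matrix $\varpi_v^jg_{v'v}$ is integral along $\PP_{v'}$, so $\beta(f)$ lifts $f$. Applying the matrices $g_{ov'}$ turns $\beta(f)$ into an element of $g_{ov}\W^r$. These elements have a common denominator, and $\ker\partial$ is $t$-adically complete. Hence the infinite sums extend as well.
\end{proof}

From now on we fix a bounded $N\geq\max(N_0,2\delta M)$, large enough that $n_o\geq\binom{r+1}2+r$ for all choices of the $e_v$. All the $n_v$ are then bounded.

\section{Raising the genus}\label{sec:genus}

In this section we work on the special fiber. We replace each $\PP_v$ by a general curve of genus $w(v)$, while keeping the jets at $\Delta$ among those produced in Section \ref{sec:model}.

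Let $g$ be the genus of $(\Gamma,w)$. Assume that $\rho:=\rho(g,r,d)$ satisfies $0\leq\rho\leq r$. Choose the $e_v$ so that $n_v\equiv-w(v)\pmod{r+1}$ for $v\neq o$. Assume that
\begin{equation}\label{eq:large}
w(v)\geq rn_v\qquad\text{for every }v\in I.
\end{equation}
Put $a_v:=n_v$ for $v\neq o$, and $a_o:=n_o-\binom{r+1}2-\rho$. By \eqref{eq:total}, we have $\sum a_v=\rho(h,r,mN)-\rho$, which is congruent to $h-g$ modulo $r+1$. So $a_o\equiv-w(o)$ as well, and we can write
\[
w(v)=ra_v+(r+1)b_v,\qquad b_v\in\mathbb Z_{\geq0}.
\]
Put $d_v:=N+(r-1)a_v+rb_v$. A direct computation gives $\rho(g,r,\sum d_v)=\rho(h,r,mN)-\sum a_v=\rho$. Hence
\begin{equation}\label{eq:degree}
\sum_{v\in I}d_v=d.
\end{equation}

\subsection{Maps with prescribed jets}
Put $M':=M+P+1$ and
\[
J:=\bigoplus_{x\in\Delta}\big(z_x^{-P}\C[[z_x]]/z_x^M\C[[z_x]]\big)^r.
\]
The Laurent coefficients of the $\bar\phi_{i,v}$ are rational functions of $u$. They define a morphism $U\to J$ from an open subset $U$ of an affine space over $k$.

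Let $\M$ be the smooth irreducible stack of disjoint unions $C=\coprod_{v\in I}C_v$, where $C_v$ is a connected nodal curve of genus $w(v)$ with smooth points $\Delta_v$ and coordinates $z_x$ modulo $z_x^{M'}$. Let $\mathcal H\to\M$ parametrize line bundles $L$ of degree $d_v$ on $C_v$, with sections
\[
s_0\in H^0(L),\qquad s_1,\ldots,s_r\in H^0(L(P\Delta))
\]
that have no common zero, and such that $s_0$ does not vanish on $\Delta$. This is an open subset of the space of sections of a projective bundle over $C$. The expansions of the $s_i/s_0$ give a morphism $\mathcal H\to J$.

A point of $\mathcal H$ gives a map $\varphi\colon C\setminus\Delta\to\PP^r$. Using the affine coordinates $s_i/s_0$, extend $\varphi^*T_{\PP^r}$ to a vector bundle $\T$ on $C$ whose completed stalk at $x\in\Delta$ is $z_x^M\C[[z_x]]^r$. The normal bundle of the section is $\T':=\T((M+P)\Delta)$. We have an exact sequence and a homomorphism
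\[
0\to\T\to\T'\to J\to0,\qquad d\varphi\colon\omega_C^{-1}(-M'\Delta)\to\T.
\]

\begin{Prop}\label{prop:genus}
There is a point $(C,\varphi,u)$ of $Q:=\mathcal H\times_JU$ such that:
\begin{enumerate}[label=(\roman*)]
\item $C\in\M$ is generic over $k$, hence smooth, and $u\in U$ is generic over $k$;
\item $\varphi$ is nondegenerate on $C_o$;
\item the map $H^1(\omega_C^{-1}(-M'\Delta))\to H^1(\T)$ is surjective.
\end{enumerate}
\end{Prop}

\subsection{Secant curves}
Fix $u$ generic over $k$. A tangent vector $\xi\in T_uU$ gives derivatives $\dot f_{i,v}$, and thus a section $\xi_v$ of $\varphi_v^*T_{\PP^r}$ on $\PP_v^\circ$.

Call a set $\Sigma\subset\PP_v^\circ$ of $r+1$ points \emph{admissible} if $\varphi_v$ maps it into a hyperplane $\Pi$, transversally to $\Pi$, and any $r$ of its points span $\Pi$. Let $s=\sum\mu_if_{i,v}$ be the equation of $\Pi$, and put $\dot s:=\sum\mu_i\dot f_{i,v}$. The restriction of $E_{r,v}$ to $\Sigma$ has codimension one in $\C^\Sigma$. So the class of $\dot s|_\Sigma$ in the quotient defines a linear form $\ell_\Sigma$ on $T_uU$, up to a scalar.

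\begin{Lem}\label{lem:secant}
One can choose $a_v$ pairwise disjoint admissible sets on each $\PP_v$ so that all the resulting forms $\ell_\Sigma$ are linearly independent.
\end{Lem}

\begin{proof}
Fix $v$, and assume that $\xi$ is killed by all the $\ell_\Sigma$ coming from $\PP_v$. Take $s\in E_{r,v}$ general. Its zeros on $\PP_v^\circ$ are simple. If $r\geq2$, they have at least $r+1$ distinct images by Proposition \ref{prop:visible}(ii). These images are in linear general position in $\Pi$ by the general position theorem \cite[Chapter III]{ACGH}. Therefore the linear relations among the vectors $(f_{i,v}(y))_i$, where $y$ runs over the zeros of $s$, are generated by the relations supported on admissible sets. The same holds for $r=1$, where any two zeros form an admissible set.

It follows that $\dot s$ agrees with some $s'\in E_{r,v}$ at all the zeros of $s$. Since $u$ is generic, we have $\ord_x\dot f_{i,v}\geq\ord_xf_{i,v}$ for $x\in\Delta_v$. So $(\dot s-s')/s$ has no poles on $\PP_v$, and $\dot s\in E_{r,v}$. Thus $\xi$ does not move the subspace $E_{r,v}$.

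We have shown that the span of the $\ell_\Sigma$ coming from $\PP_v$ contains the differentials of all the elements of $k_v$. By Proposition \ref{prop:visible}(iii), for each $I'\subset I$ the forms coming from $I'$ span a space of dimension at least $\sum_{v\in I'}a_v$. By Rado's theorem on independent transversals \cite{Rado}, this is the condition for an independent choice to exist. Moving the hyperplanes slightly makes the sets disjoint.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:genus}]
We build $C_v$ by attaching disjoint smooth rational curves of two kinds to $\PP_v$, and we extend $\varphi_v$ to them.
\begin{itemize}
\item For each of the $a_v$ sets $\Sigma$ of Lemma \ref{lem:secant}, attach a curve $B_\Sigma$ along $\Sigma$. Map it to a rational normal curve of degree $r-1$ in $\Pi$ through $\varphi_v(\Sigma)$. For $r=1$ this map is constant.
\item Attach $b_v$ further curves, each along $r+2$ general points. Map them to rational normal curves of degree $r$ through the images of these points.
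\end{itemize}
Then $C_v$ has genus $w(v)$. By Proposition \ref{prop:visible}(ii), the bundle $L$ has degree $N$ on $\PP_v$, hence degree $d_v$ on $C_v$. We have obtained a point of $Q$ over $u$.

Let $\tau\in\Hom(\T,\omega_C)=H^1(\T)^\vee$. On a curve of the second kind, $\T=\O(r+1)^r$ and $\omega_C=\O(r)$, so $\tau$ vanishes. On $B_\Sigma$ we have $\omega_C=\O(r-1)$, and $\T$ is an extension of the pullback $\O(r-1)$ of the normal bundle of $\Pi$ by $\O(r)^{r-1}$. So $\tau|_{B_\Sigma}$ is a multiple $c_\Sigma$ of the projection to the normal bundle. Moreover $\T|_{\PP_v}$ contains $L(-M\Delta_v)^r$ and $N\geq2\delta M$, so $H^1(\PP_v,\T)=0$. Consequently $\tau=0$ as soon as all the $c_\Sigma$ vanish. We use this twice.

Assume first that $\tau\circ d\varphi=0$. At a point of $\Sigma$, the residue of $\tau$ kills the tangent vector to $\PP_v$, which is transverse to $\Pi$. So $c_\Sigma=0$. This proves (iii) at our point.

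Assume next that $\tau$ kills the image of $T_uU\to J\to H^1(\T)$. This means that $\sum_{v}\sum_{x\in\Delta_v}\res_x\tau(\xi_v)=0$ for every $\xi$. The sum of the residues of $\tau(\xi_v)$ at the points of $\Sigma$ is $c_\Sigma\ell_\Sigma(\xi)$, for a suitable scaling of $\ell_\Sigma$. Indeed, the normal component of $\xi_v$ is $\dot s$, and the sections of the normal bundle on $B_\Sigma$ are the restrictions of linear forms. The residue theorem on the lines $\PP_v$ now gives $\sum c_\Sigma\ell_\Sigma=0$, so all the $c_\Sigma$ vanish. Hence $T_uU\to H^1(\T)$ is surjective.

It follows that $H^1(\T')=0$ and that $H^0(\T')\oplus T_uU\to J$ is surjective. Therefore both $\mathcal H\to\M$ and $Q\to\M$ are smooth at our point. Conditions (ii) and (iii) are open, so they hold at nearby points of $Q$ where $C$ is smooth.

At such a point, $H^1(\omega_C^{-1}(-M'\Delta))$ is the tangent space to $\M$. Condition (iii) says that the obstruction to realizing a first order variation of the jets can be cancelled by deforming $C$. So $\mathcal H\to J$ is smooth there, and so is $Q\to U$. Both projections of $Q$ are thus open near this point, and a very general nearby point satisfies (i).
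\end{proof}

\section{The existence theorem}\label{sec:existence}

\begin{Thm}\label{thm:main}
There is a function $G(r,\delta,h)$ with the following property. Let $(\Gamma,w,l)$ be a stable tropical curve of genus $g$, with $\delta\geq1$ edges and integer lengths. Let $I$ be a nonempty set of vertices, and put $h:=g-\sum_{v\in I}w(v)$. Assume that $w(v)\geq G(r,\delta,h)$ for every $v\in I$, and that $\rho(g,r,d)\geq0$. Then every smoothing of type $(\Gamma,w,l)$ with general direction has a $g^r_d$.
\end{Thm}

\begin{proof}
A smoothing has sections, and adding one as a base point raises $\rho$ by $r+1$. So we may assume $0\leq\rho\leq r$. Since the $n_v$ are bounded, we can choose $G$ so that \eqref{eq:large} holds.

Take $(C,\varphi,u)$ as in Proposition \ref{prop:genus}, and carry out the constructions of Section \ref{sec:model} for this $u$. Put $Y_v:=C_v$ for $v\in I$, and lift the truncated coordinates to formal ones. Let $\varphi_x\in\C((z_x))^r$ be the expansion of $\varphi$ at $x$ in affine coordinates. Proposition \ref{prop:genus}(iii) says that
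\begin{equation}\label{eq:onto}
\prod_{x\in\Delta}\C((z_x))^r=H^0(C\setminus\Delta,\varphi^*T_{\PP^r})+\prod_{x\in\Delta}\C((z_x))\,\varphi_x'+\prod_{x\in\Delta}z_x^M\C[[z_x]]^r.
\end{equation}

We construct a deformation $\Psi\colon(C\setminus\Delta)\times\Spf R\to\PP^r$ of $\varphi$, substitutions $\theta_x$ as in Section \ref{sec:patching}, and a sequence $(f_n)$ as in Proposition \ref{prop:jets}, such that
\begin{equation}\label{eq:match}
(\theta_x\Psi_x)_{x\in\Delta}=\Phi+\sum_{n\geq0}t^n\beta(f_n).
\end{equation}
Here $\Psi_x\in\KK_x^r$ is the expansion of $\Psi$.

Since $\varphi$ and $u$ have the same image in $J$, we can choose $f_0$ so that \eqref{eq:match} holds modulo $t$. Assume that it holds modulo $t^n$. As $C\setminus\Delta$ is affine, $\Psi$ lifts modulo $t^{n+1}$. The error is $t^n$ times an element of the left hand side of \eqref{eq:onto}. We remove its three summands by changing the lift of $\Psi$, by adding a multiple of $t^n$ to each $\theta_x(z_x)$, and by choosing $f_n$. In the limit we get \eqref{eq:match}.

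Let $\X$ be the smoothing obtained by patching all the curves $Y_v$, using these $\theta_x$ on $\Delta$ and the identity elsewhere. Let $\mathcal L$ be the line bundle obtained from $\Psi^*\O(1)$, trivialized at $\Delta$ by its zeroth coordinate $s_0$, and from the trivial bundle on the other components. By \eqref{eq:degree} it has degree $d$.

The section $s_0$ glues with the constant $1$ on the rest of the curve. By Proposition \ref{prop:jets}, the collection \eqref{eq:match} extends. So the $r$ sections $s_0\gamma_{ov}(\Psi)$ on the curves $Y_v^\circ$, for $v\in I$, glue with elements of $(\ker\partial)[1/t]$. This gives $r+1$ sections of $\mathcal L$ on the generic fiber. They are independent, because $\varphi$ is nondegenerate on $C_o$. Thus $\X$ has a $g^r_d$.

The curves and tangent vectors outside $I$ are generic over $\Qbar$ and defined over $k$. Those in $I$ are generic over $k$. Hence the direction of $\X$ is generic over $\Qbar$, and Lemma \ref{lem:one} finishes the proof.
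\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume that $G$ is increasing in $h$. Put $h_0:=\delta$ and $h_{j+1}:=h_j+G(r,\delta,h_j)$. Start with $I=V(\Gamma)$, so that $h=b_1(\Gamma)\leq h_0$. As long as some $v\in I$ has $w(v)<G(r,\delta,h)$, remove it from $I$ and update $h$. After $j$ removals we have $h\leq h_j$. There are at most $\delta+1$ vertices, so $I$ can become empty only if $g\leq h_{\delta+1}$. For $g>h_{\delta+1}$ the process stops at a set $I$ to which Theorem \ref{thm:main} applies.
\end{proof}

\section{Circular curves}\label{sec:circular}

\begin{Thm}\label{thm:circular}
Let $n\in\{3,7\}$, and let $Y$ be a circular curve with $n$ smooth elliptic components. Assume that on each component the difference of the two nodes is not torsion of order at most $5$. Then no regular smoothing of $Y$ has a $g^1_{(n+3)/2}$.
\end{Thm}

\begin{proof}
Assume that $\phi\colon X\to\PP^1$ is a nonconstant map over $K$, of degree at most $(n+3)/2$. By \cite[Theorem A]{ABBR}, after extending scalars it induces a finite harmonic morphism of metrized complexes. The target is a tree $T$ in the Berkovich line. The source is the circle $\Gamma$, of length $n$, with trees attached. For $y\in\Gamma$, let $d_y$ be the local degree and let $s_y,s_y'\geq1$ be the two slopes along $\Gamma$. Put
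\[
\epsilon_y:=2d_y-s_y-s_y'.
\]

We claim that $\sum_y\epsilon_y\leq2\deg\phi$. Enlarge $T$ so that it contains a point $\zeta$ outside $\phi(\Gamma)$. The directions at $y$ that map toward $\zeta$ have total slope $d_y$. Each of them that leaves $\Gamma$ leads to preimages of $\zeta$ of total multiplicity at least its slope. On the other hand, after subdividing, each edge of $\Gamma$ maps toward $\zeta$ from exactly one of its ends. The claim follows by summing over $y$.

Call $y$ a \emph{fold} if its two directions along $\Gamma$ have the same image. Then $\epsilon_y\geq s_y+s_y'$. At the other points, $\epsilon_y\geq|s_y-s_y'|$. At a vertex of $\Gamma$ we have $\epsilon_y\geq1$. Indeed, otherwise the elliptic component would have a map of degree at most $5$ that is totally ramified at both nodes.

Define the \emph{excess} of $y$ as $\epsilon_y-1$ if $y$ is a vertex and as $\epsilon_y$ otherwise. The total excess is at most $3$. At a point of excess zero, the slope changes by exactly one if the point is a vertex, and does not change otherwise. A fold has excess at least $1$ at a vertex and at least $2$ elsewhere, and equality forces both slopes to be $1$. As $T$ is a tree, there are at least two folds. They cut $\Gamma$ into arcs that map to geodesics. The \emph{weight} of an arc is the length of its image.

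Suppose that there are exactly two folds. Then the two arcs have the same weight.

If one fold is not a vertex, the folds use up all the excess. Each arc then has an even number of interior vertices, and these numbers are $(0,2)$, $(0,6)$ or $(2,4)$. In the first two cases, the first arc has weight less than $1$ and the second has weight greater than $1$. In the last case, the first arc has weight less than $4$ and the second has weight greater than $4$. This is a contradiction.

If both folds are vertices, one arc has an odd number of interior vertices. The remaining unit of excess must be spent on it, either at an interior point or by giving it slope $2$ at one end. The other arc has $0$, $2$ or $4$ interior vertices, and accordingly it has weight $1$, $4$, or at least $7$.
\begin{itemize}
\item In the first case, the odd arc has weight at least $2$.
\item In the second case, the odd arc has four edges and a nonconstant slope, so its weight exceeds $4$.
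\item In the third case, the odd arc has two edges and slope at most $2$, so its weight is at most $4$.
\end{itemize}
Again we get a contradiction.

So there are three folds, all at vertices, and every other point has excess zero. Each arc has an even number $2j$ of interior vertices. Its slopes are alternately odd and even, starting with $1$, so its weight is congruent to $j+1$ modulo $2$. The total weight is therefore congruent to $(n-3)/2+3$, which is odd.

Finally we use that $\phi$ is defined over $K$. For each component of $Y$, some element of $\mathrm{PGL}_2(K)$ makes the reduction of $\phi$ nonconstant on that component. So the vertices of $\Gamma$ map to vertices of the Bruhat--Tits tree of $\mathrm{PGL}_2(K)$. A triangle with vertices in this tree has even perimeter, a contradiction.
\end{proof}

\section{Final remarks}\label{sec:final}

By Serre duality, Theorem \ref{thm:A} also holds with $g-d+r$ fixed in place of $r$. We do not know whether $g_0$ can be chosen independently of the rank. Our construction controls jets whose order grows with $r$, and it does not reach the range where both $r$ and $g-d+r$ are of order $\sqrt g$.

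Theorem \ref{thm:A} does not settle Baker's conjecture for finite graphs. A curve with only rational components has at least $g$ nodes, so it lies outside our range. Theorem \ref{thm:circular} shows that existence over the base field can really fail when the number of nodes is comparable to the genus. It would be interesting to know whether, for general enriched curves, it fails in infinitely many genera.

\begin{thebibliography}{99}

\bibitem{AP} A. Abreu and M. Pacini, \emph{Enriched curves and their tropical counterpart}. Ann. Inst. Fourier {\bf 67} (2017), 689--741.

\bibitem{ABBR} O. Amini, M. Baker, E. Brugall\'e and J. Rabinoff, \emph{Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta}. Res. Math. Sci. {\bf 2} (2015), Art. 7.

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Volume I}. Springer, 1985.

\bibitem{Artin} M. Artin, \emph{Algebraic approximation of structures over complete local rings}. Publ. Math. IH\'ES {\bf 36} (1969), 23--58.

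\bibitem{Baker} M. Baker, \emph{Specialization of linear systems from curves to graphs}. Algebra Number Theory {\bf 2} (2008), 613--653.

\bibitem{BJ} M. Baker and D. Jensen, \emph{Degeneration of linear series from the tropical point of view and applications}. In: Nonarchimedean and tropical geometry, Springer, 2016, 365--433.

\bibitem{BH} O. Biesel and D. Holmes, \emph{Fine compactified moduli of enriched structures on stable curves}. Mem. Amer. Math. Soc. {\bf 285} (2023).

\bibitem{Cap} L. Caporaso, \emph{Algebraic and combinatorial Brill--Noether theory}. Contemp. Math. {\bf 564} (2012), 69--85.

\bibitem{CJP} D. Cartwright, D. Jensen and S. Payne, \emph{Lifting divisors on a generic chain of loops}. Canad. Math. Bull. {\bf 58} (2015), 250--262.

\bibitem{CM} K. Christ and Q. Ma, \emph{Bounding the number of graph refinements for Brill--Noether existence}. arXiv:2304.07405.

\bibitem{DSW} J. van Dobben de Bruyn, H. Smit and M. van der Wegen, \emph{Discrete and metric divisorial gonality can be different}. arXiv:2106.12568.

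\bibitem{DV} J. Draisma and A. Vargas, \emph{Catalan-many tropical morphisms to trees; Part I: Constructions}. J. Symbolic Comput. {\bf 104} (2021), 580--629.

\bibitem{EH83} D. Eisenbud and J. Harris, \emph{Divisors on general curves and cuspidal rational curves}. Invent. Math. {\bf 74} (1983), 371--418.

\bibitem{EH} D. Eisenbud and J. Harris, \emph{Limit linear series: basic theory}. Invent. Math. {\bf 85} (1986), 337--371.

\bibitem{HS} D. Harbater and K. Stevenson, \emph{Patching and thickening problems}. J. Algebra {\bf 212} (1999), 272--304.

\bibitem{KRZ} E. Katz, J. Rabinoff and D. Zureick-Brown, \emph{Uniform bounds for the number of rational points on curves of small Mordell--Weil rank}. Duke Math. J. {\bf 165} (2016), 3189--3240.

\bibitem{LV} E. Larson and I. Vogt, \emph{Interpolation for Brill--Noether curves}. Forum Math. Pi {\bf 11} (2023), e25.

\bibitem{maino} L. Main\`o, \emph{Moduli space of enriched stable curves}. Ph.D. Thesis, Harvard University, 1998.

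\bibitem{O} B. Osserman, \emph{Limit linear series for curves not of compact type}. J. Reine Angew. Math. {\bf 753} (2019), 57--88.

\bibitem{Rado} R. Rado, \emph{A theorem on independence relations}. Quart. J. Math. {\bf 13} (1942), 83--89.

\bibitem{S} E. Sernesi, \emph{On the existence of certain families of curves}. Invent. Math. {\bf 75} (1984), 25--57.

\bibitem{Serre} J.-P. Serre, \emph{Algebraic groups and class fields}. Graduate Texts in Mathematics {\bf 117}, Springer, 1988.

\bibitem{V} A. Vargas, \emph{Catalan-many tropical morphisms to trees; Part II: A space and a count}. arXiv:2609.09109.

\end{thebibliography}
\end{document}
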